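\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\He}{\mathsf{H}}
\newcommand{\tO}{\widetilde{O}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{propA}{Proposition}
\newtheorem{lemmaA}{Lemma}
\renewcommand{\thepropA}{S.\arabic{propA}}
\renewcommand{\thelemmaA}{S.\arabic{lemmaA}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{\textbf{Second-Order Accuracy of Multiscale Inference\\ in Nonparametric Regression\\ with Time Series Errors}}
\author{Claude}
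\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\renewcommand{\abstractname}{}
\begin{abstract}
\noindent Khismatullina and Vogt proved that their multiscale test for the shape of a time trend has asymptotically correct size. We study the order of the size error. Let $T$ be the sample size, $h_{\min}$ the smallest bandwidth and $n=Th_{\min}$. For errors with geometrically decaying dependence, $q>6$ moments and known long-run variance, the error is at most of order $(\log T)^C/n+T/(n\log T)^{q/2}$. Up to logarithms, the first term is the square of the Berry--Esseen rate for a single window. The bound holds for every Lipschitz kernel and every grid of polynomial size, boundary windows included. The errors may be nonlinear, skewed and lattice-valued. The second term cannot be improved, and the first is optimal up to the power of the logarithm. For slightly smoother kernels, $q>4$ suffices. Under polynomially decaying dependence we obtain a slower rate, which still contains the original theorem. For autoregressive errors and $h_{\min}\le T^{-1/2}$, estimating the long-run variance leaves the bound unchanged.
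\end{abstract}

\section{Introduction}

Whether a temperature record has been rising, and during which periods, is a question about the shape of a time trend. Khismatullina and Vogt \cite{KV} address it in the model
\begin{equation}\label{model}
Y_{t,T}=m\Big(\frac tT\Big)+\eps_t,\qquad 1\le t\le T,
\end{equation}
with an unknown trend $m$ and stationary errors $\eps_t$. They estimate the slope of $m$ on many windows $[u-h,u+h]$, combine the estimates with the additive correction of D\"umbgen and Spokoiny \cite{DS}, and simulate the critical value from independent Gaussian errors. Their main theorem says that the size of this test tends to the nominal level $\alpha$. It gives no rate. The shortest windows contain only about $2n$ observations, where $n=Th_{\min}$, so one might expect an error of order $n^{-1/2}$ at best.

We show that the test is considerably more accurate. Suppose that the errors have $q>6$ moments and geometrically decaying dependence, and that their long-run variance is known. Then
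\begin{equation}\label{intro}
|\text{size}-\alpha|\le C\Big\{\frac{(\log T)^C}{n}+\frac{T}{(n\log T)^{q/2}}\Big\}.
\end{equation}
This is the worst-case order, apart from the power of the logarithm in the first term. It covers ARMA errors with the Epanechnikov kernel, the kernel used in \cite{KV}. For $h_{\min}=T^{-1/2}$, the error is $T^{-1/2}$ up to logarithms, whereas the Berry--Esseen rate would be $T^{-1/4}$. For autoregressive errors, this remains true with the variance estimator of \cite{KV}.

The proof in \cite{KV} rests on the strong approximation of Berkes, Liu and Wu \cite{BLW}, whose dependence condition was recently made sharp by Li and Wu \cite{LW}. This route approximates the statistic within $o_p(T^{1/q}n^{-1/2})$, so it cannot yield \eqref{intro}. K\"ohne and Mies \cite{KM} dispense with a minimal bandwidth for sub-Gaussian errors. They prove a limit theorem for a different, multiplicatively weighted statistic.

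Rates are available from Gaussian approximation over high-dimensional rectangles. With $n$ summands and an unrestricted covariance matrix, the rate $n^{-1/2}$ is now known up to logarithms for independent vectors \cite{CCKK,LM,OR}. Jirak, Peer and Wu \cite{JPW} extend it to physically dependent vectors with moments of logarithmically growing order. In that generality the rate is optimal. Koike \cite{Ko} obtains an Edgeworth expansion with a remainder of order $1/n$ up to logarithms, for independent vectors with Stein kernels and a nondegenerate covariance matrix. In our problem the errors are dependent and may be discrete, and the statistics of neighbouring windows are almost perfectly correlated.

Two known phenomena explain why \eqref{intro} can hold nevertheless. Skewness cancels in two-sided problems \cite{Ha}, and unequal weights can remove the lattice effect in a weighted sum, as shown by Klartag and Sodin \cite{KS}. Our task is to establish both for all windows jointly, assuming only Lipschitz continuity of the kernel.

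Section \ref{sec-model} lists the assumptions. Section \ref{sec-test} contains the upper and lower bounds, and Section \ref{sec-lrv} treats the estimated long-run variance. The proofs are in the Supplement.

\section{The model}\label{sec-model}

We consider model \eqref{model} under the following conditions, where $B$ is a fixed constant.
\begin{itemize}
\item[(C1)] $\eps_t=G((\eta_{t+j})_{j\in\mathbb Z})$ for i.i.d.\ variables $\eta_j$ and a measurable function $G$, and $\ex\eps_t=0$.
\item[(C2)] $\|\eps_0\|_q\le B$ for some $q>4$, and $\sigma^2=\sum_{j\in\mathbb Z}\textnormal{Cov}(\eps_0,\eps_j)\ge1/B$.
\end{itemize}
Let $\eps_t'$ be obtained from $\eps_t$ by replacing $\eta_0$ with an independent copy. The physical dependence measure of Wu \cite{Wu} is $d_{t,q}=\|\eps_t-\eps_t'\|_q$, and we put $\Theta_k=\sum_{|t|\ge k}d_{t,q}$. Fix $\gamma\in(0,\infty]$.
\begin{itemize}
\item[(C3)] $\Theta_k\le\overline\Theta_k$ for all $k\ge0$, where $\overline\Theta_k=B(1+k)^{-\gamma-1/2+1/q}$ if $\gamma<\infty$ and $\overline\Theta_k=Be^{-k/B}$ if $\gamma=\infty$.
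\end{itemize}
The dependence condition of \cite{KV} implies (C3) with $\gamma=\tau_q-1/2+1/q$, where $\tau_q=\{q^2-4+(q-2)\sqrt{q^2+20q+4}\}/(8q)>1$. Causal ARMA processes and contracting iterated random functions have $\gamma=\infty$. No smoothness of the error distribution, such as Cram\'er's condition, is assumed.

\section{The multiscale test}\label{sec-test}

\subsection{The statistic and its critical value}

We recall the construction of \cite{KV}. It uses a kernel $K$ and a grid $\cG_T$ of locations and bandwidths.
\begin{itemize}
\item[(C4)] $K$ is a symmetric, Lipschitz continuous probability density on $\R$ which vanishes outside $[-1,1]$.
\item[(C5)] $\cG_T\subseteq[0,1]\times[h_{\min},1/2]$ and $|\cG_T|\le T^B$.
\end{itemize}
With $x_t=(t/T-u)/h$ and $S_j=(Th)^{-1}\sum_{t=1}^TK(x_t)x_t^j$, the local linear weights are
\[ w_{t,T}(u,h)=\frac{K(x_t)(S_0x_t-S_1)}{\{\sum_{t'=1}^TK^2(x_{t'})(S_0x_{t'}-S_1)^2\}^{1/2}}. \]
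They are well defined once $Th$ exceeds a constant, which we assume throughout. They sum to zero and their squares sum to one. Put $\widehat\phi_T(u,h)=\sum_tw_{t,T}(u,h)\eps_t$ and $\phi_T(u,h)=\sigma\sum_tw_{t,T}(u,h)Z_t$, where the $Z_t$ are independent and standard normal. For an estimator $\widehat\sigma$ of $\sigma$ and $\lambda(h)=\sqrt{2\log\{1/(2h)\}}$, let
\[ \widehat\Phi_T=\max_{(u,h)\in\cG_T}\Big\{\frac{|\widehat\phi_T(u,h)|}{\widehat\sigma}-\lambda(h)\Big\},\qquad
\Phi_T=\max_{(u,h)\in\cG_T}\Big\{\frac{|\phi_T(u,h)|}{\sigma}-\lambda(h)\Big\}. \]
The test statistic is $\widehat\Phi_T$ with $Y_{t,T}$ in place of $\eps_t$, and the critical value is the $(1-\alpha)$-quantile $q_T(\alpha)$ of $\Phi_T$. Under the null hypothesis that $m$ is constant on every window of the grid, the test statistic equals $\widehat\Phi_T$. Under any trend, the simultaneous confidence statements of \cite[Proposition 3.3]{KV} are correct on the event $\{\widehat\Phi_T\le q_T(\alpha)\}$.

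\subsection{Theoretical properties of the test}

Write $L=\log T$ and $n=Th_{\min}$. Define
\[ \kappa=\begin{cases}1&\text{if $q>6$, or if $K$ has a $\tfrac12$-H\"older continuous derivative on $\R$,}\\ 3/4&\text{otherwise,}\end{cases} \]
and set $\kappa_\gamma=\kappa\gamma/(\kappa+\gamma)$, with $\kappa_\infty=\kappa$.

\begin{theorem}\label{main}
Let (C1)--(C5) hold and $T\ge3$. There is a constant $C$, depending only on $B$, $q$, $\gamma$ and $K$, such that the following statements hold with
\[ \Delta_T(n)=C\Big\{\frac{L^C}{n^{\kappa_\gamma}}+\frac{T}{(nL)^{q/2}}\Big\}. \]
\begin{itemize}
\item[(a)] For every function $b:\cG_T\to\R$,
\[ \big|\pr\big(|\widehat\phi_T|\le\sigma b\text{ on }\cG_T\big)-\pr\big(|\phi_T|\le\sigma b\text{ on }\cG_T\big)\big|\le\Delta_T(n). \]
\item[(b)] For every estimator $\widehat\sigma$, every $\rho\in[0,1/2]$ and every $\alpha\in(0,1)$,
\[ \big|\pr\big(\widehat\Phi_T\le q_T(\alpha)\big)-(1-\alpha)\big|\le\Delta_T(n)+CL\rho+\pr\big(|\widehat\sigma/\sigma-1|>\rho\big). \]
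\end{itemize}
\end{theorem}

Theorem 3.1 of \cite{KV} asserts that the left-hand side of (b) is $o(1)$ if $n\gg T^{2/q}L$ and $\widehat\sigma^2=\sigma^2+o_p(1/L)$. This follows from (b), for which $n\gg T^{2/q}/L$ is enough. Part (a) allows arbitrary thresholds, so it also covers uncorrected and multiplicatively corrected statistics.

The proof has three steps. First, we pass to sums over short blocks. Second, we show that these sums behave as if they contained independent Gaussian noise of constant variance. For this we add a Gaussian sequence of first differences, which Lipschitz weights hardly notice. In the Fourier domain it forces neighbouring frequencies to be close. Since the weights sum to zero, all frequencies must then be small, and any lattice structure becomes invisible. Third, we carry out a cumulant expansion, using the Gaussian component to integrate by parts at all resolutions. Symmetry removes the term that is linear in the skewness. The quadratic term is bounded through the Gaussian measure of the faces of codimension two of the acceptance region.

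The next result shows that both terms of the bound are needed, even for independent errors.

\begin{theorem}\label{lower}
Fix $q>4$, $\alpha,\epsilon\in(0,1)$ and a kernel satisfying (C4). There are constants $B,c,n_0>0$ with the following property. For all large $T$ and all integers $n\in[n_0,T^{1-\epsilon}]$, there are a grid satisfying (C5) with $h_{\min}=n/T$ and i.i.d.\ errors satisfying (C1)--(C3) with $\gamma=\infty$ such that, for $\widehat\sigma=\sigma$,
\[ \pr\big(\widehat\Phi_T>q_T(\alpha)\big)\ge\alpha+c\min\Big\{1,\ \frac{L^2}{n}+\frac{T}{(nL)^{q/2}}\Big\}. \]
\end{theorem}

\begin{remark}
For $\gamma=\infty$ and $\kappa=1$, the two theorems match up to the power of $L$ in the first term, which we do not determine. For all $\gamma$ and $\kappa$, they match up to a constant whenever the second term of $\Delta_T(n)$ dominates. We do not claim that the exponent $\kappa_\gamma$ is optimal when it is less than one, that is, under polynomial decay or for rough kernels with $4<q\le6$. Under the exact assumptions of \cite{KV} with $q>6$, this exponent exceeds $1/2$, and it tends to $1$ as $q\to\infty$.
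\end{remark}

\section{Estimation of the long-run error variance}\label{sec-lrv}

For autoregressive errors, Section 4.2 of \cite{KV} proposes a difference-based estimator $\widehat\sigma^2$. It solves the Yule--Walker equations for differences of a large pilot order, and then refines the solution with differences of a few fixed orders.

\begin{prop}\label{ar}
Let (C4) and (C5) hold and let $m$ be Lipschitz continuous. Let $\{\eps_t\}$ be a causal autoregressive process of known order whose innovations have positive variance and $q>4$ moments. Let $\widehat\sigma^2$ be the estimator of \cite{KV} with pilot order $\lceil L^2\rceil$. Then
\[ \sup_{\alpha\in(0,1)}\big|\pr\big(\widehat\Phi_T\le q_T(\alpha)\big)-(1-\alpha)\big|\le\Delta_T\big(\min\{n,\sqrt T\}\big), \]
where $\gamma=\infty$ and the constant also depends on $m$, the process and the fixed orders.
\end{prop}

For $h_{\min}\le T^{-1/2}$, the feasible test therefore obeys the same bound as the test with known variance.

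{\small
\begin{thebibliography}{99}
\bibitem{AGKW} Aizenman, M., Germinet, F., Klein, A. and Warzel, S. (2009). On Bernoulli decompositions for random variables, concentration bounds, and spectral localization. \emph{Probab. Theory Related Fields} 143, 219--238.
\bibitem{Ba} Barbour, A. D. (1986). Asymptotic expansions based on smooth functions in the central limit theorem. \emph{Probab. Theory Related Fields} 72, 289--303.
\bibitem{BLW} Berkes, I., Liu, W. and Wu, W. B. (2014). Koml\'os--Major--Tusn\'ady approximation under dependence. \emph{Ann. Probab.} 42, 794--817.
\bibitem{CCK} Chernozhukov, V., Chetverikov, D. and Kato, K. (2017). Central limit theorems and bootstrap in high dimensions. \emph{Ann. Probab.} 45, 2309--2352.
\bibitem{CCKK} Chernozhukov, V., Chetverikov, D., Kato, K. and Koike, Y. (2026). Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions. arXiv:2611.21474.
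\bibitem{DS} D\"umbgen, L. and Spokoiny, V. G. (2001). Multiscale testing of qualitative hypotheses. \emph{Ann. Statist.} 29, 124--152.
\bibitem{EKS} Erd\H os, L., Kr\"uger, T. and Schr\"oder, D. (2019). Random matrices with slow correlation decay. \emph{Forum Math. Sigma} 7, e8.
\bibitem{Ha} Hall, P. (1992). \emph{The Bootstrap and Edgeworth Expansion}. Springer.
\bibitem{Ja} Janson, S. (1997). \emph{Gaussian Hilbert Spaces}. Cambridge University Press.
\bibitem{JPW} Jirak, M., Peer, D. and Wu, W. B. (2026). Gaussian approximation for maxima under physical dependence. arXiv:2612.26982.
\bibitem{KV} Khismatullina, M. and Vogt, M. (2019). Multiscale inference and long-run variance estimation in nonparametric regression with time series errors. arXiv:1903.01253.
\bibitem{KS} Klartag, B. and Sodin, S. (2010). Variations on the Berry--Esseen theorem. arXiv:1002.3970.
\bibitem{KM} K\"ohne, J. and Mies, F. (2025). At the edge of Donsker's theorem: asymptotics of multiscale scan statistics. arXiv:2506.05112.
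\bibitem{Ko} Koike, Y. (2024). High-dimensional bootstrap and asymptotic expansion. arXiv:2404.05006.
\bibitem{LW} Li, X. and Wu, W. B. (2026). Sharp dependence conditions for Koml\'os--Major--Tusn\'ady approximation of stationary processes. arXiv:2612.25775.
\bibitem{LXW} Liu, W., Xiao, H. and Wu, W. B. (2013). Probability and moment inequalities under dependence. \emph{Statist. Sinica} 23, 1257--1272.
\bibitem{LM} Lopes, M. E. and Masini, R. (2026). High-dimensional Gaussian and bootstrap approximation: near $1/\sqrt n$ rates with general covariance. arXiv:2611.17923.
\bibitem{Na} Nazarov, F. (2003). On the maximal perimeter of a convex set in $\R^n$ with respect to a Gaussian measure. \emph{Lecture Notes in Math.} 1807, 169--187.
\bibitem{OR} \emph{The optimal rate in the high-dimensional central limit theorem for rectangles} (2026). arXiv:2612.19649.
\bibitem{Wu} Wu, W. B. (2005). Nonlinear system theory: another look at dependence. \emph{Proc. Natl. Acad. Sci. USA} 102, 14150--14154.
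\end{thebibliography}}

\newpage
\begin{center}{\LARGE\textbf{Supplement}}\end{center}
\setcounter{section}{0}
\renewcommand{\thesection}{S.\arabic{section}}

\section{Proofs of the results from Section \ref{sec-test}}

Constants $c,C>0$ depend only on $B,q,\gamma,K$ and may change from line to line. We write $x\lesssim y$ or $x=\tO(y)$ if $|x|\le CL^Cy$. A quantity is \emph{negligible} if it is $O(T^{-A})$ for every $A$, uniformly in all other arguments. An event is \emph{overwhelming} if its complement has negligible probability. The Euclidean norm is $|\cdot|$, the coordinate vectors are $e_i$, and $\partial_v$ is the derivative in direction $v$. Sums over $k$ run over powers of two.

For Theorem \ref{main} we may assume that $T$ is large and that $T(nL)^{-q/2}\le1$. Choose $(s,R)=(1,6)$ if $q>6$. If $q\le6$, choose $(s,R)=(3/2,4)$ when $\kappa=1$ and $(s,R)=(1,4)$ otherwise. In each case $K$ has H\"older smoothness $s$, and
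\begin{equation}\label{sR}
R<q,\qquad s\le(R-1)/2,\qquad \kappa=(s+1/2)(1-2/R).
\end{equation}
Let $M$ be the smallest power of two above $n^{\kappa/(\kappa+\gamma)}$ if $\gamma<\infty$, and above $L^2$ if $\gamma=\infty$. With a large integer constant $A_1$, put
\[ J=\lceil L^8\rceil,\qquad \ell=JA_1M,\qquad p=\lfloor T/\ell\rfloor,\qquad N=ph_{\min},\qquad \beta=N^\kappa. \]
Then $N\asymp n/\ell$, $N\ge T^c$ and $1/N\le1/\beta\lesssim n^{-\kappa_\gamma}$. A small constant $\delta>0$ is fixed in Proposition \ref{expansion}.

\subsection*{Auxiliary results using finite-memory approximation}

Let $\eps_t^{(k)}=\ex[\eps_t\mid\eta_j:|j-t|<k]$, and let $\sigma_k^2$ be the long-run variance of this process. Put $D^{(1)}=\eps^{(1)}$ and $D^{(k)}=\eps^{(k)}-\eps^{(k/2)}$ for $k=2,4,\ldots$, so that $\eps=\sum_kD^{(k)}$.

Reveal the innovations one at a time, in order of their distance from $t$. The increment caused by $\eta_{t-j}$ has $L^q$ norm at most $d_{j,q}$. For fixed $j$, these increments are martingale differences in $t$, in forward or reversed time. Burkholder's and Doob's inequalities therefore give, for $g\in\R^T$ and intervals $I'\subseteq I$,
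\begin{equation}\label{burk}
\begin{gathered}
\|\ip g{\eps^{(k)}}\|_q\le C|g|,\qquad \|\ip g{\eps-\eps^{(k)}}\|_q\le C|g|\Theta_k,\\
\|\ip g{D^{(k)}}\|_q\le C|g|\Theta_{\lfloor k/2\rfloor},\qquad
\Big\|\max_{I'\subseteq I}\Big|\sum_{t\in I'}D_t^{(k)}\Big|\Big\|_q\le C|I|^{1/2}\Theta_{\lfloor k/2\rfloor}.
\end{gathered}
\end{equation}
In particular, $|\sigma_k-\sigma|\le C\Theta_k$. Set $\nu_k=k^{1/2-1/q}\,\overline\Theta_{\lfloor k/2\rfloor}\log(2k)$. Then $\sum_k\nu_k\le C$ and $\sum_{k>M}\nu_k\lesssim n^{-\kappa_\gamma}$. The following Nagaev-type inequality is in the spirit of \cite{LXW}. It needs only (C1), (C3) and $q>2$.

\begin{lemmaA}\label{tail}
There is a random variable $\mathcal Y\ge0$ with $\ex\mathcal Y^q\le CT$ and the following property. Let $\mathcal D$ be a set of powers of two. Let $g\in\R^T$ have entries bounded by one and total variation at most one on each interval of length $2k$, $k\in\mathcal D$. Then for $y>0$ and $r\ge1$,
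\[ \pr\Big(\mathcal Y\le y,\ \Big|\sum_{k\in\mathcal D}\ip g{D^{(k)}}\Big|>4ry\sum_{k\in\mathcal D}\nu_k\Big)\le\Big(\frac{C|g|^2}{ry^2}\Big)^r. \]
\end{lemmaA}

\begin{proof}
For each $k$, cut $\{1,\ldots,T\}$ into intervals $I$ of length $2k$, the last one possibly shorter. Let $\mathcal Y$ be the supremum over $k$ and $I$ of $\nu_k^{-1}\max_{I'\subseteq I}|\sum_{t\in I'}D_t^{(k)}|$. By \eqref{burk}, $\ex\mathcal Y^q\le CT\sum_k\log^{-q}(2k)\le CT$.

Fix $k\in\mathcal D$ and put $X_I=\sum_{t\in I}g_tD_t^{(k)}$. On $\{\mathcal Y\le y\}$, summation by parts gives $|X_I|\le z:=2y\nu_k$. The variables $X_I$ at odd positions are independent and centred, with total variance $V\le C|g|^2\overline\Theta_{\lfloor k/2\rfloor}^2$. Bennett's inequality for the variables $\min(\pm X_I,z)$ yields
\[ \pr\Big(\max_I|X_I|\le z,\ \Big|\sum_{I\text{ odd}}X_I\Big|>rz\Big)\le2\Big(\frac{eV}{rz^2}\Big)^r\le\Big(\frac{C|g|^2}{ry^2\log^2(2k)}\Big)^r. \]
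The even positions are treated in the same way. Now sum over $k$.
\end{proof}

Cut $\{1,\ldots,T\}$ into consecutive blocks $\mathcal B_1,\ldots,\mathcal B_p$ of length $\ell$, adding the remainder to $\mathcal B_p$. Define vectors in $\R^p$ by
\[ \xi_i=\frac1{\sigma_M\sqrt\ell}\sum_{t\in\mathcal B_i}\eps_t^{(M)},\qquad a_i(u,h)=w_{i,p}(u,h). \]
Thus $a(u,h)$ is the vector of local linear weights for sample size $p$. It has norm one and its entries sum to zero.

For $T'\in\{T,p\}$, the sums in the definition of $w_{t,T'}$ are Riemann sums with error $O(1/(T'h))$. The range of integration contains $[0,1]$ or $[-1,0]$, and $\inf_z\int_0^1K^2(x)(x-z)^2dx>0$. Hence
\begin{equation}\label{profile}
w_{t,T'}(u,h)=(T'h)^{-1/2}K(x)(c_{T'}x+c'_{T'}),\qquad x=(t/T'-u)/h,
\end{equation}
with bounded coefficients that satisfy $|c_T-c_p|+|c'_T-c'_p|\le C/(ph)$. In particular,
\begin{equation}\label{abound}
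\max_i|a_i|\le CN^{-1/2},\qquad \sum_{i<p}(a_{i+1}-a_i)^2\le CN^{-2}.
\end{equation}

\begin{propA}\label{blocks}
Outside an event of probability at most $C_\delta\{T(nL)^{-q/2}+1/T\}$,
\[ \max_{(u,h)\in\cG_T}\big|\widehat\phi_T(u,h)-\sigma_M\ip{a(u,h)}{\xi}\big|\lesssim n^{-\kappa_\gamma}\qquad\text{and}\qquad\max_i|\xi_i|\le\delta\sqrt{NL}. \]
\end{propA}

\begin{proof}
We apply Lemma \ref{tail} three times. First take $g_t=c\sqrt{Th}\,w_{t,T}$, $\mathcal D=\{k>M\}$, $r=L$ and $y=\sqrt{ThL}$. On $\{\mathcal Y\le\sqrt{nL}\}$, and up to negligible probability, this gives $\sum_tw_{t,T}(\eps_t-\eps_t^{(M)})\lesssim n^{-\kappa_\gamma}$ for all grid points.

Next let $w_t'=w_{t,T}-\ell^{-1/2}a_i$ for $t\in\mathcal B_i$. Since $|t/T-i/p|\le C/p$, formula \eqref{profile} shows that $g=c\,ph\sqrt{Th}\,w'$ is admissible for $\mathcal D=\{k\le M\}$ and that $|g|^2\le CTh$. The same $r$ and $y$ give $\ip{w'}{\eps^{(M)}}\lesssim1/N$. This proves the first bound.

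Finally take $g=\frac12 1_{\mathcal B_i}$, $\mathcal D=\{k\le M\}$ and $y=c\delta\sqrt{nL}/r$. As $n/\ell\ge T^c$, the bound of Lemma \ref{tail} is at most $C_\delta T^{-2}$ for a large constant $r$. Markov's inequality for $\mathcal Y$ completes the proof.
\end{proof}

\subsection*{Auxiliary results using Fourier analysis}

Let $\cA$ be the indexed family of the vectors $\pm a(u,h)$, $(u,h)\in\cG_T$. Give both signs the same real threshold $b_a$. We smooth the indicator of the acceptance region by
\[ f(x)=e^{-S(x)},\qquad S(x)=\sum_{a\in\cA}e^{\beta z_a},\qquad z_a=\ip ax-b_a. \]
The function $f$ is even, and its partial derivatives of order $r$ are bounded by $C_r\beta^r$. All bounds below are uniform in the thresholds. From now on $Z,Z',Z''$ are standard normal vectors in $\R^p$, independent of each other and of everything else. We put
\[ U=\sum_{i<p}Z_i''(e_i-e_{i+1}). \]
By \eqref{abound}, $\max_a|\ip aU|\lesssim1/N$ on an overwhelming event.

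\begin{lemmaA}\label{band}
Let $W_1,\ldots,W_p$ be independent with bounded fourth moments. Suppose that their characteristic functions $\varphi_i$ are negligible on $L\le|\theta|\le4L$. Replace one $W_j$ by another variable with these properties, whose characteristic function $\widetilde\varphi_j$ differs negligibly from $\varphi_j$ on $[-4L,4L]$. Then $\ex f(x+W+U)$ changes by a negligible amount.
\end{lemmaA}

\begin{proof}
Let $V$ be the span of $\cA$. Every $\theta\in V$ satisfies $\sum_i\theta_i=0$. The function $f$ is a Schwartz function of the projection onto $V$, so $f(x)=\int_Ve^{\mathrm i\ip\theta x}\widehat f(\theta)d\theta$ with $\widehat f$ rapidly decreasing. For a polynomially bounded function $g$, let $g(D)$ be the operator that multiplies the integrand by $g(\theta)$.

We work in the supremum norm. Characteristic functions define contractions. If $g$ depends on $d\in\{1,2\}$ coordinates and lies in the Sobolev space $H^d(\R^d)$, then it is the Fourier transform of an integrable function, and $g(D)$ has norm at most $C\|g\|_{H^d}$.

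Let $\psi(x)=\ex f(x+W+U)$. It arises from $f$ through the multiplier
\[ \prod_i\varphi_i(\theta_i)\prod_{i<p}e^{-(\theta_i-\theta_{i+1})^2/2}. \]
Take a smooth $\chi:\R\to[0,1]$ with bounded derivatives which is $0$ on $(-\infty,2L]$ and $1$ on $[3L,\infty)$. Put $\psi_i=\chi(D_i)\psi$.

\emph{Step 1: the functions $\psi_i$ almost coincide.} Consider
\[ g(\theta_i,\theta_{i+1})=\{\chi(\theta_i)-\chi(\theta_{i+1})\}\,\varphi_i(\theta_i)\,e^{-(\theta_i-\theta_{i+1})^2/2}\,(1+\theta_i^2)^{-1}. \]
If the first factor is nonzero, then $|\theta_i-\theta_{i+1}|>L$ or $\theta_i\in[L,4L]$. So $\|g\|_{L^2}$ is negligible. Moreover $\|g\|_{H^4}\le C$, and hence $\|g\|_{H^2}\le\|g\|_{L^2}^{1/2}\|g\|_{H^4}^{1/2}$ is negligible. Now $\psi_i-\psi_{i+1}$ is obtained by applying $g(D)$ and a contraction to $(1-\partial_i^2)f$. Summing over neighbours, we find that all differences $\psi_j-\psi_i$ and their second derivatives are negligible.

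\emph{Step 2: they almost vanish.} Let $A(\theta)=\sum_i(1+|\theta_i-1|)$. Each factor $e^{-t|\theta_i-1|}$ is the Fourier transform of a modulated Cauchy density, so it defines a contraction. Therefore $1/A=\int_0^\infty e^{-tA}dt$ defines an operator of norm at most $1/p$. On $V$ we may subtract $\sum_i\theta_i$, which gives $A(\theta)=2\sum_i(1-\theta_i)_+$. Since $(1-D_i)_+\psi_i=0$ and $(1-\theta)_+/(1+\theta^2)\in H^1(\R)$,
\[ \|\psi_j\|_\infty\le\frac2p\sum_i\big\|(1-D_i)_+(\psi_j-\psi_i)\big\|_\infty\le C\max_i\big\|(1-\partial_i^2)(\psi_j-\psi_i)\big\|_\infty. \]
This is negligible by Step 1.

\emph{Step 3.} By reflection, $\chi(-D_j)\psi$ is negligible as well. So $\psi$ differs negligibly from $\chi_0(D_j)\psi$, where $\chi_0(\theta)=1-\chi(\theta)-\chi(-\theta)$ is supported in $[-3L,3L]$. The same holds after the replacement. Finally, $\chi_0(\varphi_j-\widetilde\varphi_j)$ has negligible $H^1$ norm, by interpolation as in Step 1.
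\end{proof}

\begin{lemmaA}\label{signs}
Let $c_0>0$ be a constant. Let $W=\sum_j\alpha_j\varsigma_j$ with independent uniform signs $\varsigma_j$, where $|\alpha_j|\le CJ^{-1/2}$ and $v=\sum_j\alpha_j^2\in[2c_0^2,C]$. There is a symmetric variable $W'$ with $|W'|\le L$ and $\|W'\|_q\le C$ whose variance differs negligibly from $v'=v-c_0^2$. The characteristic functions of $W$ and $W'+c_0Z_1$ differ negligibly on $[-4L,4L]$, and both are negligible on $L\le|\theta|\le4L$.
\end{lemmaA}

\begin{proof}
The entire function $\Psi(z)=e^{vz^2/2}\prod_j\cos(\alpha_jz)$ is even and equals $1+O(z^4)$ at zero. It is bounded by $C$ on the disc $|z|\le L^2$, because $\sum_j|\alpha_jz|^4\le C$ there. Its Taylor coefficients thus satisfy $|\Psi_r|\le CL^{-2r}$. Its Taylor polynomial $\Psi^\circ$ of degree $\lceil L\rceil$ differs from $\Psi$ by at most $C(4/L)^L$ on $[-4L,4L]$.

The function $e^{-v'\theta^2/2}\Psi^\circ(\theta)$ is the Fourier transform of $1+P$ times the centred normal density with variance $v'$, where
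\[ P(x)=\sum_{4\le r\le\lceil L\rceil,\ r\text{ even}}(-1)^{r/2}\Psi_r\,v'^{-r/2}\,\mathrm{He}_r(x/\sqrt{v'}). \]
This signed density has mass one and second moment $v'$. The Hermite polynomials satisfy $|\mathrm{He}_r(x)|\le(|x|+\sqrt r)^r$. So $|P|\le1/2$ on $[-L,L]$, and $|P(x)|\le(|x|/L)^{\lceil L\rceil}\le e^{2|x|}$ outside. The region $|x|>L$ therefore contributes negligibly to the total variation and to the second moment. Let $W'$ have the normalized restriction to $[-L,L]$ as its density. All claims follow, since $\ex e^{\mathrm i\theta W}=e^{-v\theta^2/2}\Psi(\theta)$.
\end{proof}

We call a random vector $\zeta\in\R^p$ \emph{regular with variance $v$} if it has the following properties:
\begin{itemize}
\item it is centred, with $\|\zeta_i\|_q\le C$ and $|\zeta_i|\le3\delta\sqrt{NL}$;
\item subvectors whose index sets have distance at least two are independent;
\item $\sum_j\ex\zeta_i\zeta_j=v+O(1/N)$ for $1<i<p$.
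\end{itemize}

\begin{propA}\label{component}
There are a constant $c_0\in(0,1/2]$, not depending on $\delta$, and a regular vector $\zeta$ with variance $1-c_0^2$ such that
\[ |\ex f(\xi+U)-\ex f(\zeta+c_0Z)|\le C_\delta\{1/N+T(nL)^{-q/2}\}. \]
\end{propA}

\begin{proof}
We condition on separating innovations, as in \cite{BLW}, and use a Bernoulli decomposition; compare \cite{AGKW}.

\emph{Step 1: extracting signs.} Split the first $\ell$ points of each block into $J$ segments $I$ of length $A_1M$. The core of $I$ consists of the innovations whose index has distance at least $M$ from $\mathbb Z\setminus I$. They enter $\eps_t^{(M)}$ only for $t\in I$. Generate each core by drawing two independent copies and selecting one with a uniform sign $\varsigma_I$. Let $V_I^\pm$ be the two resulting values of $\sum_{t\in I}\eps_t^{(M)}/(\sigma_M\sqrt\ell)$. The selected value is $(V_I^++V_I^-)/2+\alpha_I\varsigma_I$, with $\alpha_I=(V_I^+-V_I^-)/2$.

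All but at most $4M$ summands depend on the core alone. The variance of a sum of $j\ge2M$ consecutive variables $\eps_t^{(M)}$ is affine in $j$ with slope $\sigma_M^2$, so it is at least $(j-2M)\sigma_M^2$. Together with \eqref{burk}, this gives $\|\sqrt J\alpha_I\|_2\ge c$ and $\|\sqrt J\alpha_I\|_q\le C$ if $A_1$ is large. Call $I$ good if $c\le\sqrt J|\alpha_I|\le C$. For suitable constants this has probability at least $c$, by the Paley--Zygmund and Markov inequalities.

Let $W_i=\sum\alpha_I\varsigma_I$ and $v_i=\sum\alpha_I^2$, both sums running over the good segments of $\mathcal B_i$. The coefficients $\alpha_I$ of every second segment are independent. By Hoeffding's inequality, the event $\{\min_iv_i\ge2c_0^2\}$ is overwhelming for a small constant $c_0$.

\emph{Step 2: replacing the signs.} Condition on everything except the signs of the good segments and the Gaussian vectors. Then $\xi-W$ is fixed and the $W_i$ are independent. Draw $W_i'$ conditionally independently according to Lemma \ref{signs}, with $W_i'=0$ if $v_i<2c_0^2$. Put $\xi'=\xi-W+W'+U$. Applying Lemma \ref{band} conditionally, once for each coordinate, shows that $\ex f(\xi+U)-\ex f(\xi'+c_0Z)$ is negligible.

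The vector $\xi'$ is centred, has bounded $q$th moments, and has the required independence property. Up to negligible terms, its covariance matrix is that of $\xi$ plus that of $U$ minus $c_0^2$ times the identity. The rows of $\textnormal{Cov}(U)$ sum to zero. For $1<i<p$, the $i$th row of $\textnormal{Cov}(\xi)$ sums to one, since $\ell\ge2M$.

\emph{Step 3: truncation.} Let $\zeta_i=\xi_i'1(|\xi_i'|\le2\delta\sqrt{NL})-y_i$, where the constant $y_i$ centres the variable. We have $\max_i|\xi_i'-\xi_i|\lesssim1$ on an overwhelming event, so Proposition \ref{blocks} bounds the probability that any coordinate is truncated. By the fourth moment bound, covariances change by $O(1/N)$ and $y_i=O(N^{-3/2})$. The $y_i$ with $1<i<p$ are all equal and $\sum_ia_i=0$, whence $\max_a|\ip ay|=O(N^{-2})$. Centring thus changes $f$ by $O(\beta N^{-2})=O(1/N)$.
\end{proof}

\subsection*{Auxiliary results using Gaussian surface measures}

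Put $c_1=c_0/2$, $X=x+c_1Z$ and $F(x)=\ex f(X)$. All bounds in this subsection are uniform in $x\in\R^p$. Let
\[ \mu_a=\beta e^{\beta z_a}f,\qquad \mu_{aa'}=\beta^2e^{\beta z_a+\beta z_{a'}}f, \]
so that $\nabla f=-\sum_a\mu_aa$. Inside expectations, these functions are evaluated at $X$.

Let $\widetilde b_a=b_a+\beta^{-1}\log E_a$ with independent standard exponential variables $E_a$. We say that $x$ \emph{violates} $a$ if $\ip ax>\widetilde b_a$. Then $f(x)$ is the probability that $x$ violates no $a\in\cA$. Let $\vartheta_{aa'}\in[0,\pi]$ be the angle between $a$ and $a'$. The next lemma is Nazarov's normal cone argument \cite{Na}. Versions for pairs of faces are also used in \cite{OR,JPW}.

\begin{lemmaA}\label{faces}
For $\cS\subseteq\cA$, let $\Omega_\cS$ be the event that $X$ violates some $a\in\cS$, but no vector that is orthogonal to all of $\cS$. Then
\[ \sum_{a\in\cS}\ex\mu_a\le C\sqrt L\,\pr(\Omega_\cS)+T^{-4},\qquad \sum_{a,a'}\vartheta_{aa'}\sin\vartheta_{aa'}\,\ex\mu_{aa'}\le CL. \]
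The same holds if $f$ is defined from a subfamily of $\cA$.
\end{lemmaA}

\begin{proof}
After shifting and rescaling, $X$ is standard normal. Consider the random polyhedron $\{y:\ip ay\le\widetilde b_a\text{ for all }a\}$. Let $\mathcal R_a$ be the facet on which constraint $a$ is active. For nonparallel $a,a'$, let $\mathcal R_{aa'}=\mathcal R_a\cap\mathcal R_{a'}$. Let $g_a$ and $g_{aa'}$ be the integrals of the Gaussian density over these faces with respect to surface measure. The density of $\widetilde b_a$ at $\ip ax$ is $\beta e^{\beta z_a}\exp(-e^{\beta z_a})$. Hence Fubini's theorem gives
\[ \ex\mu_a=\ex g_a,\qquad \sin\vartheta_{aa'}\,\ex\mu_{aa'}=\ex g_{aa'}. \]

Let $y_0$ be the point nearest to the origin in the affine subspace defining a face. The surface integral is at most $e^{-|y_0|^2/2}$, so the faces with $|y_0|>C\sqrt L$ contribute at most $T^{-4}$ in total. To each remaining face attach the cone $\mathcal C$ spanned by $a$, or by $a$ and $a'$. The Gaussian measure of $\mathcal R+\mathcal C$ is the surface integral times $\int_{\mathcal C}e^{-\ip{y_0}w-|w|^2/2}dw$. Restricting to $|w|\le L^{-1/2}$ shows that this factor is at least $c/\sqrt L$ for $\mathcal R_a$, and at least $c\vartheta_{aa'}/L$ for $\mathcal R_{aa'}$.

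A point $y+w$ with $y\in\mathcal R$ and $w\in\mathcal C$ has $y$ as its nearest point in the polyhedron. As the thresholds have a joint density, the sets $\mathcal R+\mathcal C$ of different faces are almost surely disjoint up to null sets. For $a\in\cS$, almost every point of $\mathcal R_a+\mathcal C$ violates $a$ and no vector orthogonal to $a$. Summing the Gaussian measures proves both bounds.
\end{proof}

We use two standard facts on polynomials in $Z$ of bounded degree \cite{Ja}. First, by hypercontractivity, such a polynomial satisfies $|Q|\lesssim\|Q\|_2$ on an overwhelming event. Since $\mu_a$ and $\mu_{aa'}$ are bounded by $C\beta^2$, it follows that
\begin{equation}\label{hyper}
\ex[\mu|Q|]\lesssim\|Q\|_2\,(\ex\mu+\text{negligible}),\qquad \mu\in\{\mu_a,\mu_{aa'}\}.
\end{equation}
By Lemma \ref{faces}, in particular, $\sum_a\ex[\mu_a|Q_a|]\lesssim\max_a\|Q_a\|_2$.

Second, let $P$ be a homogeneous differential operator with constant coefficients and bounded positive order. Integration by parts gives $\ex Pg(X)=\ex[g(X)\He(P)]$, where the Hermite polynomial $\He(P)$ in $Z$ is linear in $P$. Its $L^2$ norm is a constant multiple of the Hilbert--Schmidt norm of the symmetric coefficient tensor of $P$. Thus $\|\He(\partial_v)\|_2=|v|/c_1$ and $\|\He(PP')\|_2\le C\|\He(P)\|_2\|\He(P')\|_2$. Operators in disjoint sets of variables give orthogonal polynomials.

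We now decompose the coordinate directions by resolution. For a power of two $k\le p$, choose an interval of $k$ indices containing $i$. Let $v_{i,k}$ be the orthogonal projection of $e_i$ onto the vectors that are affine on this interval and zero elsewhere. Its entries are $O(1/k)$, and $v_{i,1}=e_i$. Put $v_{i,k}=0$ for $k>p$ and $\mathsf d_{i,k}=v_{i,k}-v_{i,2k}$. For $a=\pm a(u,h)$ and $N_a=ph$,
\begin{equation}\label{detail}
|\ip a{\mathsf d_{i,k}}|\le CN_a^{-1/2}\min\{(k/N_a)^s,\ N_a/k\}\ 1\{|i-pu|\le N_a+2k\}.
\end{equation}
For $k\le N_a$ this follows by approximating \eqref{profile} by an affine function. For $k>N_a$ it follows from $\sum_i|a_i|\le CN_a^{1/2}$. Define $\cE_k[y]=\sum_i\ip y{\mathsf d_{i,k}}^2$. Schur's test and \eqref{detail} give
\begin{equation}\label{energy}
\cE_k[y]\le C|y|^2,\qquad \cE_k[a]\le C\min(1,k/N)^2\quad(a\in\cA).
\end{equation}

\begin{lemmaA}\label{deriv}
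Let $|\omega_i|\le1$ for all $i$.
\begin{itemize}
\item[(i)] $\sum_i\omega_i\partial_i^2F\lesssim1$, $\ \partial_i^2F\lesssim1/N$, and $\sum_i\omega_i\partial_i^rF\lesssim1/N$ for $r=4,5,6$.
\item[(ii)] If each $P_i$ is a product of one to four derivatives $\partial_j$ with $|j-i|\le C$, then $\sum_{i<p}\omega_i(\partial_{i+1}-\partial_i)P_iF\lesssim1/N$.
\item[(iii)] $(\sum_i\omega_i\partial_i^3)^2F\lesssim1/N$.
\end{itemize}
\end{lemmaA}

\begin{proof}
(i) By telescoping,
\[ \partial_i^r=\sum_k\partial_{\mathsf d_{i,k}}P_{i,k},\qquad P_{i,k}=\sum_{j=0}^{r-1}\partial_{v_{i,k}}^j\partial_{v_{i,2k}}^{r-1-j}. \]
Here $\|\He(P_{i,k})\|_2^2\le Ck^{1-r}$, and $P_{i,k}$ involves only variables within distance $2k$ of $i$. For $P^y=\sum_{i,k}\omega_i\ip y{\mathsf d_{i,k}}P_{i,k}$ we obtain
\begin{equation}\label{Py}
\|\He(P^y)\|_2^2\lesssim\sum_kk^{2-r}\cE_k[y].
\end{equation}
Now $\sum_i\omega_i\partial_i^rF=-\sum_a\ex[\mu_a\He(P^a)]$. So the first and third claims follow from \eqref{hyper}, \eqref{energy} and \eqref{Py}. If $r=2$ and only one $\omega_i$ is nonzero, then \eqref{detail} gives $\|\He(P^a)\|_2\le C\sum_kk^{-1/2}|\ip a{\mathsf d_{i,k}}|\le C/N$. This is the second claim.

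(ii) The sum equals $-\sum_a\ex[\mu_a\sum_i\omega_i(a_{i+1}-a_i)\He(P_i)]$. The inner sum has $L^2$ norm at most $C/N$ by \eqref{abound}.

(iii) For a symmetric matrix $Q$, write $Q[y]=y^\top Qy$. Let $\varrho=\ip a{a'}$, and let $\iota=1$ if $\varrho\ge0$ and $\iota=-1$ otherwise. Direct differentiation gives
\[ \nabla^2f=-\beta\sum_a\mu_aaa^\top+\sum_{a,a'}\mu_{aa'}aa'^\top,\qquad \partial_a\mu_a=\beta\mu_a-\sum_{a'}\varrho\,\mu_{aa'}. \]
Eliminating $\beta\mu_a$ and using $\mu_{aa'}=\mu_{a'a}$, we get
\begin{equation}\label{hess}
\textnormal{tr}(Q\nabla^2f)=-\sum_aQ[a]\,\partial_a\mu_a+\sum_{a,a'}\iota\,\mu_{aa'}\Big\{(1-|\varrho|)Q[a]-\frac12Q[a-\iota a']\Big\}.
\end{equation}
Let $\cE=\sum_kk^{-1}\cE_k$, viewed also as a matrix. By \eqref{energy},
\begin{equation}\label{Ebounds}
\cE[a]\lesssim1/N,\qquad \cE[a+a']\lesssim|a+a'|/N,\qquad |\cE a|\le C\sum_kk^{-1}\cE_k[a]^{1/2}\lesssim1/N.
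\end{equation}

Suppose that the entries of $Q$ are polynomials in $Z$ of bounded degree, and that $\|Q[y]\|_2\lesssim\cE[y]$ for all $y$. We claim that
\begin{equation}\label{reduced}
\ex\,\textnormal{tr}(Q\nabla^2f)=-\frac12\sum_{a,a':\,\varrho\ge0}\ex\big[\mu_{aa'}Q[a-a']\big]+\tO(1/N).
\end{equation}
In the first sum of \eqref{hess}, integrate by parts in direction $a$. This leaves $\mu_a$ times a polynomial of norm at most $C\|Q[a]\|_2\lesssim1/N$, so \eqref{hyper} applies. For the second sum, note that $1-|\varrho|\le C\vartheta_{aa'}\sin\vartheta_{aa'}$ for all pairs, and that $|a+a'|\le C\vartheta_{aa'}\sin\vartheta_{aa'}$ if $\varrho<0$. By \eqref{hyper}, \eqref{Ebounds} and Lemma \ref{faces}, the terms omitted in \eqref{reduced} contribute $\tO(1/N)$. This proves the claim.

We apply \eqref{reduced} twice. For $Q=\cE$, the left-hand side is $-\sum_a\ex[\mu_a\He(\partial_{\cE a})]=\tO(1/N)$. Hence
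\begin{equation}\label{ridge}
\sum_{a,a':\,\varrho\ge0}\cE[a-a']\,\ex\mu_{aa'}\lesssim1/N.
\end{equation}
Next take $Q[y]=\He((P^y)^2)$ with $r=3$. This is admissible by \eqref{Py}, and the left-hand side of \eqref{reduced} equals $(\sum_i\omega_i\partial_i^3)^2F$. The right-hand side is $\tO(1/N)$ by \eqref{hyper} and \eqref{ridge}.
\end{proof}

The Taylor remainders require bounds that remain valid after a large change in a few coordinates.

\begin{lemmaA}\label{envelope}
There are positive functions $\Pi_1,\ldots,\Pi_p$ with $\sum_i\Pi_i(x)\lesssim1/\beta$ and the following properties.
\begin{itemize}
\item[(i)] $|\partial_{j_1}\cdots\partial_{j_R}F|\le\Pi_i$ if all of $j_1,\ldots,j_R$ are within distance $7$ of $i$.
\item[(ii)] $\Pi_i(x+y)\le Ce^{\Lambda\|y\|_\infty}\Pi_i(x)$ if $y$ is supported within distance $7$ of $i$. Here $\Lambda=C\sqrt{L/N}$, and $C$ does not depend on $\delta$.
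\end{itemize}
\end{lemmaA}

\begin{proof}
\emph{Step 1: localization.} Let $\overline\mu_a$ be defined like $\mu_a$, with all thresholds raised by $\beta^{-1}\log2$. Then $(1+S)^R\mu_a\le C\overline\mu_a$.

Group the vectors $\pm a(u,h)$ into cells $\cS$. A cell is determined by the power of two $N_\cS$ with $N_\cS\le ph<2N_\cS$ and by the integer $\lfloor pu/N_\cS\rfloor$. Cells with the same $N_\cS$ and the same residue of this integer modulo $6$ form a class. There are at most $CT$ cells and $CL$ classes. Different cells of a class have supports at distance at least $N/2$.

Let $p_\cS(x)$ be the probability that $X$ violates some $a\in\cS$, for the raised thresholds. Within a class these events are independent. Put
\[ \pi_\cS=p_\cS\exp\Big(-\sum_{\cS'\text{ in the class of }\cS}p_{\cS'}\Big)+T^{-4}. \]
Then $\sum_\cS\pi_\cS\le CL$, and Lemma \ref{faces} gives $\sum_{a\in\cS}\ex\overline\mu_a\lesssim\pi_\cS$. Applied to the family $\cS$ alone, the same lemma gives $|\partial_jp_\cS|\le C\sqrt{L/N}(p_\cS+T^{-4})$. A shift $y$ as in (ii) affects at most one cell of each class, so it changes the exponential factor by a factor of at most $e$. Therefore
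\begin{equation}\label{loglip}
\pi_\cS(x+y)\le Ce^{\Lambda\|y\|_\infty}\pi_\cS(x).
\end{equation}

\emph{Step 2: the derivatives.} Let $k_*\asymp N^{2/R}$ be a power of two. By \eqref{sR}, $\beta\asymp(N/k_*)^{s+1/2}$. Write
\[ e_j=\mathsf d_j^*+\sum_{k\ge k_*}\mathsf d_{j,k},\qquad \mathsf d_j^*=e_j-v_{j,k_*}. \]
We assign the level $k$ to $\mathsf d_{j,k}$ and the level $k_*/2$ to $\mathsf d_j^*$. The latter satisfies \eqref{detail} at its level, and so $\beta\max_a|\ip a{\mathsf d_j^*}|\le Ck_*^{-1/2}$.

Expand the derivative in (i) into $\tO(1)$ terms accordingly, and consider a term whose lowest level is $k$. Apply one direction $\mathsf d$ of this level to $f$, which gives $-\sum_a\ip a{\mathsf d}\mu_a$. Apply any further directions $\mathsf d^*_j$ to $\mu_a$. Each costs a factor $Ck_*^{-1/2}(1+S)$. Remove the other directions by integration by parts and \eqref{hyper}. Each of them has Euclidean norm at most $Ck^{-1/2}$. Thus (i) holds for
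\[ \Pi_i=CL^C\sum_{k_*/2\le k\le p}\ \sum_\cS k^{-(R-1)/2}\,c_{i,k,\cS}\,\pi_\cS, \]
where $c_{i,k,\cS}$ is the maximum of the right-hand side of \eqref{detail} over $a\in\cS$ and over the indices within distance $7$ of $i$. Property (ii) follows from \eqref{loglip}.

Finally, $\sum_ic_{i,k,\cS}\le Ck^sN^{1/2-s}$. By \eqref{sR}, for $k\ge k_*/2$,
\[ k^{s-(R-1)/2}N^{1/2-s}\le C(k_*/N)^{s+1/2}\,Nk_*^{-R/2}\le C/\beta. \]
Hence $\sum_i\Pi_i\lesssim1/\beta$.
\end{proof}

\subsection*{Auxiliary results using cumulant expansions}

\begin{propA}\label{expansion}
Let $\delta$ be a sufficiently small constant. Let $\zeta$ be regular with variance $v$, and put $\tau_i=\sum_{j,j'}\ex\zeta_i\zeta_j\zeta_{j'}$. Then, uniformly in $x\in\R^p$ and $t\in[0,1]$,
\[ \frac d{dt}\ex F(x+t\zeta)=\ex\Big[\Big(tv\sum_i\partial_i^2+\frac{t^2}2\sum_i\tau_i\partial_i^3\Big)F(x+t\zeta)\Big]+\tO(1/\beta). \]
\end{propA}

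\begin{proof}
\emph{Step 1: the expansion.} The derivative is $\sum_i\ex\zeta_ig_i(\zeta)$, where $g_i(y)=\partial_iF(x+ty)$. Let $Y_i=\max_{|j-i|\le5}|\zeta_j|$. We claim that
\begin{equation}\label{cum}
\ex\zeta_ig_i(\zeta)=\sum_{r=1}^{R-2}\frac1{r!}\sum_{j_1,\ldots,j_r}\textnormal{cum}(\zeta_i,\zeta_{j_1},\ldots,\zeta_{j_r})\,\ex\partial_{j_1}\cdots\partial_{j_r}g_i(\zeta)+\textnormal{Rem}_i,
\end{equation}
where $|\textnormal{Rem}_i|\le C\ex[(1+Y_i)^Re^{\Lambda Y_i}\Pi_i(x+t\zeta)]$. Expansions of this type go back to \cite{Ba}; see \cite{EKS} for dependent variables. We include the short argument.

Let $g$ be a partial derivative of $g_i$ of order $r\le R-2$. Let $P$ be a monomial of degree at most $r+1$ in the coordinates of $\zeta$ within distance $r$ of $i$. Obtain $\zeta^\circ$ from $\zeta$ by setting the coordinates within distance $r+1$ of $i$ to zero. Since $\zeta^\circ$ is independent of $P$,
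\[ \ex[Pg(\zeta)]=\ex P\,\ex g(\zeta)+\ex\big[(P-\ex P)\{g(\zeta)-g(\zeta^\circ)\}\big]. \]
Expand $g(\zeta^\circ)$ around $\zeta$, with a remainder involving the derivatives of $g_i$ of order $R-1$. By Lemma \ref{envelope}, this remainder obeys the bound claimed for $\textnormal{Rem}_i$. The other new terms have the same form as $\ex[Pg(\zeta)]$, with a larger $r$.

Starting from $P=\zeta_i$ and $r=0$, the iteration ends after a bounded number of steps. Its result is a linear combination of the expected derivatives of $g_i$ of orders at most $R-2$, with coefficients that do not depend on $g_i$. If $g_i$ is replaced by a polynomial of degree at most $R-2$, all remainders vanish, and the sum in \eqref{cum} is exact by the moment--cumulant formula. These polynomials determine the coefficients. This proves \eqref{cum}.

\emph{Step 2: the main terms.} The cumulants are bounded, and they vanish unless all indices are within distance $r$ of $i$. For each fixed pattern of offsets, telescoping and Lemma \ref{deriv}(ii) allow us to replace $\partial_i\partial_{j_1}\cdots\partial_{j_r}$ by $\partial_i^{r+1}$. The total cost is $\tO(1/N)$. By Lemma \ref{deriv}(i), the terms with $r\ge3$ are then $\tO(1/N)$. The same lemma lets us replace the row sums in the term $r=1$ by $v$, including those for $i=1$ and $i=p$. What remains is the main term of the proposition.

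\emph{Step 3: the remainder.} Fix $i$, and write $\Pi=\Pi_i(x+t\zeta)$ and $Y'=\max_{|j-i|\le6}|\zeta_j|$. Define $\Pi'$ and $\Pi''$ like $\Pi$, with the coordinates of $\zeta$ within distance $6$, respectively $7$, of $i$ set to zero. Then $\Pi'$ is independent of $Y_i$, and $\Pi''$ is independent of $Y'$. By Lemma \ref{envelope}(ii), $e^{\Lambda Y_i}$ and all ratios of $\Pi,\Pi',\Pi''$ are at most $CT^{C\delta}$. Therefore
\begin{align*}
\ex\big[(1+Y_i)^Re^{\Lambda Y_i}(\Pi+\Pi')\,1(\Lambda Y'>1)\big]
&\le CT^{C\delta}\,\ex\big[(1+Y')^R1(\Lambda Y'>1)\big]\,\ex\Pi''\\
&\le CT^{C\delta}\Lambda^{q-R}\,\ex\Pi.
\end{align*}
As $\Lambda\le T^{-c}$ and $q>R$, we can fix $\delta$ so that this is at most $C\ex\Pi$. On $\{\Lambda Y'\le1\}$ we have $\Pi\asymp\Pi'$. It follows that $\ex\Pi'\le C\ex\Pi$, and then that
\[ |\textnormal{Rem}_i|\le C\ex(1+Y_i)^R\,\ex\Pi'+C\ex\Pi\le C\ex\Pi_i(x+t\zeta). \]
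The sum over $i$ is $\tO(1/\beta)$ by Lemma \ref{envelope}.
\end{proof}

\begin{propA}\label{compare}
If $\zeta$ is regular with variance $v=1-c_0^2$, then $\ex f(\zeta+c_0Z)-\ex f(Z)\lesssim1/\beta$.
\end{propA}

\begin{proof}
\emph{Step 1: a reference family.} The numbers $\tau_i$ of Proposition \ref{expansion} are bounded. Take a smooth even probability density supported in $[-1,1]$, and let $g$ be its rescaling to $[-A_2,A_2]$. Then $|\tau_ig'''|\le CA_2^{-4}$. Let $p_0$ be a mixture of the uniform densities on $[-A_2,A_2]$ and $[-1/A_2,1/A_2]$, with weight $CA_2^{-3}$ on the former. Its variance $v_*$ is $O(1/A_2)$. We choose the constants so that $v_*\le c_1^2$ and
\[ p_{z,i}:=p_0-z\tau_ig'''/6\ge p_0/2\qquad\text{for }|z|\le1. \]
Let $\zeta^z$ be independent of $\zeta$ and have independent coordinates with densities $p_{z,i}$. These coordinates are bounded and have mean zero, variance $v_*$ and third moment $z\tau_i$. In particular, $\zeta^z$ is regular. Put
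\[ \Gamma(z)=\ex F\big(\zeta^z+(1-c_1^2-v_*)^{1/2}Z'\big). \]

\emph{Step 2: interpolation with constant skewness.} For $t,t_*\in[0,1]$, consider
\[ \ex F\big(t\zeta+t_*\zeta^1+(1-c_1^2-t^2v-t_*^2v_*)^{1/2}Z'\big). \]
The radicand is at least $c_0^2/2$. Differentiate, applying Proposition \ref{expansion} conditionally and using the heat equation for the Gaussian part. The second-order terms cancel. The partial derivatives in $t$ and $t_*$ are thus $t^2I/2+\tO(1/\beta)$ and $t_*^2I/2+\tO(1/\beta)$, with the same $I=\ex\sum_i\tau_i\partial_i^3F$. Along the curve $t^3+t_*^3=1$, the terms containing $I$ cancel too. Integrating from $(1,0)$ to $(0,1)$ gives
\[ \ex f(\zeta+c_0Z)=\Gamma(1)+\tO(1/\beta). \]
The vector $\zeta^0$ has vanishing third moments. So the path $t\zeta^0+(1-c_1^2-t^2v_*)^{1/2}Z'$ gives in the same way that $\Gamma(0)=\ex f(Z)+\tO(1/\beta)$.

\emph{Step 3: removing the skewness.} The function $F$ is even, and $\zeta^{-z}$ has the law of $-\zeta^z$. Hence $\Gamma$ is even and $\Gamma'(0)=0$. Differentiating the product density twice and integrating by parts, we find
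\[ \Gamma''(z)=\ex\sum_{i\ne j}\omega_i\omega_j\,\partial_i^3\partial_j^3F\big(\zeta^z+(1-c_1^2-v_*)^{1/2}Z'\big),\qquad \omega_i=\frac{\tau_i\,g(\zeta_i^z)}{6\,p_{z,i}(\zeta_i^z)}. \]
The $\omega_i$ are bounded. Lemma \ref{deriv} is uniform in the weights and in the argument of $F$, so it applies to each realization. Part (iii), together with part (i) for $r=6$ on the diagonal, yields $\Gamma''\lesssim1/N$. Thus $\Gamma(1)-\Gamma(0)\lesssim1/N$.
\end{proof}

\subsection*{Proof of Theorem \ref{main}}

We use Nazarov's inequality \cite[Lemma A.1]{CCK}. It states that, for a centred Gaussian vector in $\R^d$, $d\ge2$, with unit variances, raising all thresholds of a lower orthant by $y$ increases its probability by at most $Cy\sqrt{\log d}$. Let
\[ \mathsf P(b)=\pr\big(|\ip{a(u,h)}Z|\le b(u,h)\text{ for all }(u,h)\in\cG_T\big). \]
Then, for $y\in\R$ and $|\rho|\le1/2$,
\begin{equation}\label{anti}
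|\mathsf P(b+y)-\mathsf P(b)|\le C|y|\sqrt L,\qquad |\mathsf P((1+\rho)b)-\mathsf P(b)|\le C(L|\rho|+1/T).
\end{equation}
For the second bound we may assume $b\ge0$. The constraints with $b>C\sqrt L$ can be dropped at cost $1/T$, and the others move by at most $C|\rho|\sqrt L$. Both bounds also hold for $\pr(|\phi_T|\le\sigma b\text{ on }\cG_T)$.

(a) Write $f_b$ for $f$ with thresholds $b$. We have $f_b\ge1-1/T$ if $\max_az_a\le-CL/\beta$, and $f_b\le1/T$ if $\max_az_a\ge CL/\beta$. Take $y=CL^Cn^{-\kappa_\gamma}$ with a large $C$. Proposition \ref{blocks} and the bound on $\max_a|\ip aU|$ give
\[ \ex f_{b-y}(\xi+U)-\Delta_T(n)\le\pr\big(|\widehat\phi_T|\le\sigma_Mb\text{ on }\cG_T\big)\le\ex f_{b+y}(\xi+U)+\Delta_T(n). \]
By Propositions \ref{component} and \ref{compare}, we may replace $\xi+U$ by $Z$ after enlarging the constant in $\Delta_T(n)$. Up to $1/T$, both $\ex f_{b\pm y}(Z)$ lie between $\mathsf P(b-2y)$ and $\mathsf P(b+2y)$. Using \eqref{anti} and $|\sigma_M-\sigma|\le C\Theta_M\lesssim n^{-\kappa_\gamma}$, we obtain
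\[ \sup_b\big|\pr\big(|\widehat\phi_T|\le\sigma b\text{ on }\cG_T\big)-\mathsf P(b)\big|\le\Delta_T(n). \]
We may enlarge $B$ at the outset so that i.i.d.\ standard normal errors satisfy (C1)--(C3). The last bound then also holds for $\phi_T$, with the same $\mathsf P$. The triangle inequality proves (a).

(b) Put $b(u,h)=q_T(\alpha)+\lambda(h)$. Since $\Phi_T$ has a continuous distribution, $\pr(|\phi_T|\le\sigma b\text{ on }\cG_T)=1-\alpha$. In particular $b>0$. On $\{|\widehat\sigma/\sigma-1|\le\rho\}$, the event $\{\widehat\Phi_T\le q_T(\alpha)\}$ lies between the two events $\{|\widehat\phi_T|\le\sigma(1\pm\rho)b\text{ on }\cG_T\}$. Now apply (a) and \eqref{anti}. \qed

\subsection*{Proof of Theorem \ref{lower}}

Here constants may also depend on $\alpha$ and $\epsilon$. Let $h=n/T$ and $d=\lfloor1/(2h)\rfloor$, and take the grid $\{((2j-1)h,h):1\le j\le d\}$. Its windows carry translates of one weight vector $w$, with disjoint supports. Put $b=q_T(\alpha)+\lambda(h)$, $g(v)=\pr(\sqrt v|Z_1|>b)$ and $\pi=g(1)$. Then $(1-\pi)^d=1-\alpha$, so $\pi\asymp1/d$ and $b^2\asymp L$. Moreover,
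\[ g'(1)\asymp b^2\pi,\qquad g''(v)=g'(v)\,\frac{b^2-3v}{2v^2}. \]

Let $\eps_t=\sqrt{V_t}Z_t$, where the $V_t$ are i.i.d.\ with mean one and independent of the $Z_t$. A single window exceeds its threshold with probability $\ex g(V)$, where $V=\sum_tw_t^2V_t$. If $\ex g(V)\ge\pi+x/d$ with $x\ge0$, then the size is at least
\[ 1-(1-\alpha)e^{-x}\ge\alpha+c\min(1,x). \]
It therefore suffices to attain each of the two terms as a value of $x$, up to a constant.

First let $V_t$ be uniform on $\{1/2,3/2\}$. The function $g$ is convex on $[1/2,3/2]$, and $g''\ge cb^4\pi$ on $[1,3/2]$. By symmetry, $\ex(V-1)_+^2=\sum_tw_t^4/8\ge1/(16n)$. So $\ex g(V)\ge\pi+c\pi L^2/n$, and we can take $x=cL^2/n$.

Next let $y=\sqrt{nL}$ and $V_t=1-y^{2-q}+y^2I_t$, where $I_t$ is Bernoulli with mean $y^{-q}$. Then $\|\eps_t\|_q\le C$. At least $cn$ weights satisfy $w_t^2\ge c/n$. With probability at least $cny^{-q}$, one of the corresponding $I_t$ equals one. In that case $V\ge cL$, and so $g(V)\ge c$. In every case, $g(V)\ge g(1-y^{2-q})\ge\pi-CL\pi y^{2-q}$. Consequently,
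\[ d\{\ex g(V)-\pi\}\ge(cT-CnL^2)\,y^{-q}. \]
Since $nL^2=o(T)$, we can take $x=cT(nL)^{-q/2}$. \qed

\section{Proofs of the results from Section \ref{sec-lrv}}

\subsection*{Proof of Proposition \ref{ar}}

By its definition in \cite[Section 4.2]{KV}, $\widehat\sigma^2$ is a fixed rational function of finitely many averages of products
\[ (Y_{t,T}-Y_{t-r,T})(Y_{t-j,T}-Y_{t-j-r,T}), \]
where $j$ is bounded and $r$ is either bounded or equal to $\lceil L^2\rceil$. The population values are the autocovariances of the differenced errors. For the pilot order, these differ negligibly from twice the autocovariances of $\{\eps_t\}$. At this limit point, the matrices that are inverted are positive definite and the autoregressive polynomial does not vanish at one. So the rational function is smooth near this point. Its value there is $\sigma^2$, by the Yule--Walker equations.

For $0\le j\le CL^2$, the process $L^{-2}(\eps_t\eps_{t-j}-\ex\eps_t\eps_{t-j})$ has dependence measure of order $q/2$ at most $CL^{-2}(d_{t,q}+d_{t-j,q})$. The tail sums of this measure from $k$ on are at most $C/(1+k)$. The process thus satisfies (C1) and (C3), with $q/2>2$ in place of $q$ and with $\gamma=1/2$. Apply Lemma \ref{tail} to half the indicator of an interval, with $r=L$ and $y=L\sqrt T$. Outside an event of probability $C(T^{1-q/4}L^{-q/2}+1/T)$, the finitely many averages of products $\eps_t\eps_{t-j}$ that we need, including that for $j=0$, are within $CL^4/\sqrt T$ of their means. On the same event, the Lipschitz trend changes each average by at most $CL^2/T$. Hence
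\[ \pr\big(|\widehat\sigma/\sigma-1|>CL^4/\sqrt T\big)\le C\big\{T(\sqrt TL)^{-q/2}+1/T\big\}. \]
Theorem \ref{main}(b) with $\rho=CL^4/\sqrt T$ completes the proof. \qed

\end{document}
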